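\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\operatorname{Tr}}
\def\sgn{\operatorname{sgn}}
\def\n{\mathbf{n}}

\begin{document}

\title{A local classical dual for every quantum spin system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an exact classical dual for an arbitrary system of non-commuting quantum spins. The dual has one angle per site, a positive separable measure, and the same interaction graph, couplings and temperature as the quantum system. It reproduces the whole Gibbs operator and not only its trace. The classical interactions are complex, continuous and bounded, with bounds that depend only on the locality and the degree of the quantum Hamiltonian. Above a temperature that does not depend on the volume they can be replaced by real interactions of the same range, so that the quantum Gibbs state is exactly a hidden Markov random field. We also show that the interactions of a general dual can be neither real nor smooth.
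\end{abstract}

\section{Introduction}

The standard way to turn a quantum partition function
\be
{\cal Z}_{\rm q}[\beta]=\Tr\left[\exp\left(\beta\hat H_{\rm q}\right)\right]
\ee
into a classical one is to slice the exponential along imaginary time \cite{Suzuki}. (The usual minus sign is absorbed into the Hamiltonian.) The resulting model has one more dimension, each spin is replaced by an entire history, and $\beta$ becomes a length. Vanchurin \cite{Vanchurin} proposed a duality ${\cal Z}_{\rm q}[\beta]={\cal Z}_{\rm c}[\beta]$ without these features, in which each spin is replaced by a few scalars and both locality and temperature are retained. He solved the case of a single spinor with a relativistic Green's function, and gave a condition on moments for a formal measure to exist for many spinors. His interacting examples, however, are all diagonal in a product basis, and the measure need not be positive.

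Other known maps give up one of the requirements. Coherent states yield a local classical Hamiltonian, but at finite spin they only bound the partition function \cite{Lieb}. The Hubbard-Stratonovich transformation is exact, but it attaches a white-noise history to every spin \cite{Hogan,Galitski}. At high temperature the Gibbs state is a mixture of product states \cite{Bakshi,Putterman}, and Kim, Yang and Lee \cite{Kim} recently showed that the mixture can be taken to be a classical Gibbs measure. Its potentials decay exponentially, but they couple arbitrarily large sets of sites.

Here we prove that a local duality exists for every spin Hamiltonian and at every temperature. Let $\hat H_{\rm q}=\sum_s h_s\hat P_s$, where each $\hat P_s$ is a product of at most $k$ single-site Hermitian operators of norm at most one, and each of the $N$ sites takes part in at most $\Delta$ terms. We show that for all complex $\beta$ and $h_s$
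\be
\exp\Big(\beta\sum_s h_s\hat P_s\Big)=\int d^Nx\;\exp\Big(\beta\sum_s h_sf_s(x)\Big)\;\hat\rho_1(x_1)\otimes\dots\otimes\hat\rho_N(x_N),\label{eq:main}
\ee
where each $x_a$ runs over a circle of unit length and the following statements hold.
\begin{enumerate}
\item[(i)] The function $f_s$ depends only on the angles at the sites where $\hat P_s$ acts. It does not depend on $\beta$, on the couplings, or on the quantum operators.
\item[(ii)] The density $\hat\rho_a$ is built from the operators at site $a$ alone, and does not depend on $\beta$ or on the couplings. It satisfies $\frac12\hat I\le\hat\rho_a\le\frac32\hat I$ and $\int\hat\rho_a\,dx_a=\hat I$.
\item[(iii)] The $f_s$ are complex with $|f_s|=4R$, and both $f_s$ and $\hat\rho_a$ are H\"older continuous. The number $R$ and the H\"older exponents and constants depend only on $k$ and $\Delta$.
\item[(iv)] The identity remains true if every factor $\exp(\beta h_sf_s)$ is replaced by a certain weight $W_s(\beta h_s,x)$ that depends on the same angles. This weight is real for real $\beta h_s$, and strictly positive if in addition $R|\beta h_s|<1$.
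\end{enumerate}
The trace of \eqref{eq:main} extends the duality of Ref.~\cite{Vanchurin} to all non-commuting Hamiltonians, including the Heisenberg and Kitaev models in any dimension. Statement (iv) replaces the decaying potentials of Ref.~\cite{Kim} by potentials with exactly the supports of the quantum terms.

Sec.~\ref{sec:system} sets up the expansion of the Gibbs operator. In Sec.~\ref{sec:ordering} we write the ordering of operators as a sum of products, and in Sec.~\ref{sec:cancel} we prove the estimate that keeps the classical interactions bounded. The measure is built in Sec.~\ref{sec:measure}, the real weights in Sec.~\ref{sec:weights} and the classical Hamiltonian in Sec.~\ref{sec:hamiltonian}. Sec.~\ref{sec:limits} and Appendix~\ref{sec:appendix} show which features of the dual are unavoidable, and Sec.~\ref{sec:discussion} contains the conclusions.

\section{Quantum system}\label{sec:system}

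Consider $N$ sites with finite-dimensional Hilbert spaces and a finite sum
\be
\hat H_{\rm q}=\sum_s h_s\hat P_s,\qquad \hat P_s=\prod_{a\in s}\hat A_{a,s},\qquad \hat A_{a,s}=\hat A_{a,s}^\dagger,\qquad\|\hat A_{a,s}\|\le1.\label{eq:H}
\ee
Here $\hat A_{a,s}$ acts at site $a$, and $a\in s$ means that $a$ belongs to the (non-empty) support of the term $s$. Different terms may have the same support. Every Hamiltonian on these sites has this form for some $k$ and $\Delta$. For the spinors of Ref.~\cite{Vanchurin} the $\hat A_{a,s}$ are the Clifford generators $\hat\gamma^j_a$.

We need two pieces of bookkeeping. At each site we number the incident terms by distinct \emph{ports} $j=j(a,s)\in\{1,\dots,\Delta\}$ and write $\hat A_{a,j}=\hat A_{a,s}$, with $\hat A_{a,j}=\hat I$ for an unused port. We also give each site a \emph{color} $c(a)\in\{1,\dots,k\Delta\}$ so that the sites of any one term have different colors. This is possible because a site has at most $(k-1)\Delta$ neighbors. The constants used below are
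\be
\epsilon=\frac1{12k^3\Delta},\qquad \delta=\frac{\epsilon}{2(\Delta+1)},\qquad\Lambda=\frac{32\Delta}{\epsilon},\qquad R=2\,(32\Lambda^2)^k.\label{eq:constants}
\ee

Expand the Gibbs operator in the couplings,
\be
\exp(\beta\hat H_{\rm q})=\sum_{\n}\hat M(\n)\prod_s(\beta h_s)^{n_s}.\label{eq:expansion}
\ee
The coefficient $\hat M(\n)$ is $1/(\sum_sn_s)!$ times the sum of all products in which each $\hat P_s$ occurs $n_s$ times. Following Feynman \cite{Feynman} we attach to the term $s$ a list of ordering parameters $\tau_s=(\tau_{s,1},\dots,\tau_{s,n_s})\in[0,1]^{n_s}$.

At a site $a$, let $w=(j_1,\dots,j_\nu)$ be a word in which each port $j(a,s)$ occurs $n_s$ times and no other letter occurs. We say that such a word \emph{matches} $\n$. If its $i$-th letter is the $r$-th occurrence of $j(a,s)$, put $t^w_i(\tau)=\tau_{s,r}$. Define
\be
\hat T_a(\tau)=\sum_{w\text{ matches }\n}\Theta\big(t^w(\tau)\big)\,\hat A_{a,w},\qquad \hat A_{a,w}=\hat A_{a,j_1}\cdots\hat A_{a,j_\nu},\label{eq:T}
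\ee
where $\Theta(t)$ is the indicator of $t_1<\dots<t_\nu$, and $\hat T_a=\hat I$ if $\nu=0$. At most one word contributes for a given $\tau$. The product $\bigotimes_a\hat T_a$ vanishes unless all the lists $\tau_s$ are increasing. The region where they are increasing splits into simplices of volume $1/(\sum_sn_s)!$, one for each product of the $\hat P_s$. Hence
\be
\hat M(\n)=\int d\tau\;\bigotimes_a\hat T_a(\tau).\label{eq:M}
\ee
The reflection $\tau^*_{s,r}=1-\tau_{s,n_s+1-r}$ reverses the contributing word. Since the operators are Hermitian,
\be
\hat T_a(\tau^*)^\dagger=\hat T_a(\tau).\label{eq:reflection}
\ee

In \eqref{eq:M} the sites of a term share the same parameters $\tau_s$. If each site simply kept its own copy, the interaction between the copies would be a delta function. The next two sections allow us to use a bounded interaction instead.

\section{Ordering of operators}\label{sec:ordering}

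Consider the function $\Theta(t_1,\dots,t_\nu)$ for some $\nu\ge1$. Write $t=\sum_{l\ge1}b_l(t)2^{-l}$ in binary, ignoring sets of measure zero. Let $m$ be the integer with $\nu\le2^m<2\nu$, and call the dyadic intervals of length $2^{-m}$ \emph{cells}.

Given a non-decreasing sequence of cells $C_1,\dots,C_\nu$, call $i$ a \emph{link} if $C_i=C_{i+1}$. A \emph{pattern} is such a sequence together with an integer \emph{depth} $d_i\ge0$ for each link. We put $d_i=0$ for all other $i$, including $i=0$ and $i=\nu$, and write $|d|=\sum_id_i$. A point $(t_1,\dots,t_\nu)$ \emph{fits} the pattern if $t_i\in C_i$ for all $i$ and if, for each link,
\be
b_l(t_i)=b_l(t_{i+1})\ \text{ for }m<l\le m+d_i,\qquad b_{m+d_i+1}(t_i)=0,\qquad b_{m+d_i+1}(t_{i+1})=1.\label{eq:fits}
\ee
An increasing sequence fits exactly one pattern, and any other sequence fits none.

Equality of two bit strings can be tested by averaging over parities, as in the familiar communication protocol \cite{KN}. We combine this test with quadratic signs of Rudin-Shapiro type \cite{Rudin}. For a \emph{seed} $u\in\{0,1\}^d$, an integer \emph{shift} $\sigma\ge1$ and $e\in\{0,1\}$, define a \emph{window}
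\be
\xi^e_{m,d,u,\sigma}(t)=\mathbf 1[b_{m+d+1}=e]\;(-1)^{\sum_{l=1}^du_lb_{m+l}\,+\,\sum_{l=1}^{d-\sigma}b_{m+l}b_{m+l+\sigma}}.\label{eq:window}
\ee
We say that the window covers the positions $m+1,\dots,m+d$ and ends at $m+d$. The average of $\xi^0(t_i)\xi^1(t_{i+1})$ over a common seed vanishes unless the covered digits of $t_i$ and $t_{i+1}$ agree. When they agree the quadratic signs cancel. So for any shift this average is the indicator of \eqref{eq:fits}.

At site $a$ we give the link $i$ a seed $u_i\in\{0,1\}^{d_i}$ and the shift
\be
\sigma_i=2c(a)-(i\bmod2)\in\{1,\dots,2k\Delta\},\label{eq:shift}
\ee
and we define
\be
Y_i(t)=\mathbf 1[t\in C_i]\;\xi^1_{m,d_{i-1},u_{i-1},\sigma_{i-1}}(t)\;\xi^0_{m,d_i,u_i,\sigma_i}(t).\label{eq:Y}
\ee
The first window is omitted if $i-1$ is not a link, and the second if $i$ is not a link. We have arrived at
\be
\Theta(t_1,\dots,t_\nu)=\sum_{\rm patterns}\Big(2^{-|d|}\sum_{\rm seeds}\;\prod_{i=1}^\nu Y_i(t_i)\Big),\label{eq:Theta}
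\ee
where the expressions in parentheses are indicators of disjoint sets.

\section{Cancellations}\label{sec:cancel}

The quadratic signs drop out of \eqref{eq:Theta}, but they survive when functions from different sites are multiplied. Consider a term $s$, and at each site $a\in s$ take one function $Y^{(a)}$ of the form \eqref{eq:Y}. The length $\nu_a$, the pattern, the seeds and the index $i$ may be chosen separately at each site. The product $\prod_aY^{(a)}(t)$ contains at most $2k$ windows, and by \eqref{eq:shift} their shifts are all different. Let $d_{\rm tot}$ be the sum of their depths.

Let $m_-$ and $m_+$ be the smallest and the largest of the cell levels $m_a$. Let $L$ be the maximum of $m_+$ and of the ends of all the windows. Every depth is at most $L-m_-$, so that
\be
d_{\rm tot}\le2k(L-m_-).\label{eq:dtot}
\ee
The product is supported in a single dyadic interval of length $2^{-m_+}$. We bound its mean value over that interval.

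Suppose that $L>m_+$. The ends of the windows cut the positions $m_++1,\dots,L$ into at most $2k$ blocks, and one block has length $r\ge(L-m_+)/2k$. Each window either covers the whole of this block or ends before it, and at least one window covers it. The indicators in \eqref{eq:window} can involve only the first digit of the block. Fix all digits of $t$ except the other $r-1$ digits of the block, which we call $z$. The product is then a constant in $\{0,\pm1\}$ times $(-1)^{Q(z)}$, where
\be
Q(z)=\sum_{\sigma\in\cal S}\sum_lz_lz_{l+\sigma}+(\text{affine terms})\pmod 2,
\ee
and $\cal S$ is the non-empty set of shifts of the covering windows.

Let $B$ be the binary matrix with $B_{ll'}=1$ exactly when $|l-l'|\in\cal S$. Then $Q(z+v)+Q(z)$ equals $z\cdot Bv$ plus a function of $v$ alone. With $\mathbb E$ denoting the uniform average, this gives
\be
\big|\mathbb E_z(-1)^{Q(z)}\big|^2=\mathbb E_v\mathbb E_z(-1)^{Q(z+v)+Q(z)}\le2^{-(r-1)}\,|\ker B|.
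\ee
If $\sigma$ is the largest element of $\cal S$, the equation $(Bv)_l=0$ determines $v_{l+\sigma}$ from earlier entries whenever $l+\sigma\le r-1$. Thus $|\ker B|\le2^\sigma\le2^{2k\Delta}$. The mean value of the product is therefore bounded in modulus by
\be
\min\left(1,\,2^{(1+2k\Delta-r)/2}\right)\le2^{\,1-r/(1+2k\Delta)}\le2\cdot2^{-(L-m_+)/(6k^2\Delta)},
\ee
where we used $\min(1,X)\le X^{2/(1+2k\Delta)}$. The final bound holds trivially when $L=m_+$.

After multiplication by $2^{-m_+}$ the bound is at most $2\cdot2^{-m_-}2^{-(L-m_-)/(6k^2\Delta)}$. Using \eqref{eq:dtot} and $2^{m_a}\ge\nu_a$, we conclude that
\be
\Big|\int_0^1dt\prod_{a\in s}Y^{(a)}(t)\Big|\le\frac{2}{\min_a\nu_a}\;2^{-\epsilon\,d_{\rm tot}}\label{eq:cancel}
\ee
for every choice of the seeds. The same estimate holds if some of the factors are evaluated at $1-t$. Indeed, this reflection flips all digits, so it maps a cell to a cell and a window to plus or minus a window with the same $m$, $d$ and $\sigma$.

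\section{Separable measure}\label{sec:measure}

Consider the countable set of \emph{labels} $g$. A label consists of a word $w\in\{1,\dots,\Delta\}^\nu$ with $\nu\ge1$, a pattern of length $\nu$, and a seed for each link. Assign to it the length
\be
\ell_g=\Lambda^{-\nu}\,2^{-(1+\epsilon)|d|}.
\ee
There are $\Delta^\nu$ words, $\binom{\nu+2^m-1}{\nu}\le8^\nu$ sequences of cells, and $2^{|d|}$ choices of seeds. Since $\sum_{d\ge0}2^{-\epsilon d}\le2/\epsilon$,
\be
\sum_g\ell_g\le\sum_{\nu\ge1}\Big(\frac{16\Delta}{\epsilon\Lambda}\Big)^\nu=1.
\ee
We may therefore fix disjoint open intervals $J_g\subset[0,1]$ of lengths $\ell_g$. Until Sec.~\ref{sec:hamiltonian} the classical variable at a site is a point $y\in[0,1]$.

For $y\in J_g$ let $z\in(0,1)$ be the affine coordinate along $J_g$, and let $E_g$ be the set of letters that occur in the word $w$ of $g$. With the frequencies $\omega_j=(\Delta+2)2^j$ define
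\be
\phi_j(y)=\ell_g^{\,\delta}\sin^2(\pi z)\,e^{2\pi i\omega_jz},\qquad
\psi(y)=\tfrac14\,\ell_g^{\,\delta}\sin^2(\pi z)\,e^{-2\pi iz\sum_{j\in E_g}\omega_j},
\ee
and
\be
\hat\rho_a(y)=\hat I+\psi(y)\,\hat A_{a,w}+\overline{\psi(y)}\,\hat A_{a,w}^\dagger.\label{eq:rho}
\ee
Outside the intervals we put $\phi_j=\psi=0$ and $\hat\rho_a=\hat I$. Because $|\psi|\le1/4$ and $\int_{J_g}\psi\,dy=0$, the density \eqref{eq:rho} has the properties stated in (ii).

Write $\phi_j^+=\phi_j$ and $\phi_j^-=\overline{\phi_j}$. For a non-empty set $U\subseteq E_g$ and signs $e_j=\pm$ we claim that
\be
\int_{J_g}dy\;\hat\rho_a\prod_{j\in U}\phi_j^{e_j}=
\begin{cases}
c_g\,\hat A_{a,w}&\text{if }U=E_g\text{ and all }e_j=+,\\
c_g\,\hat A_{a,w}^\dagger&\text{if }U=E_g\text{ and all }e_j=-,\\
0&\text{otherwise,}
\end{cases}\label{eq:selection}
\ee
with a constant $c_g>0$. Each of the three parts of \eqref{eq:rho} gives an integral of $\sin^{2p}(\pi z)e^{2\pi i\Omega z}$, where $p\le\Delta+1$ and $\Omega$ is a multiple of $\Delta+2$. Such an integral vanishes unless $\Omega=0$. For the part $\hat I$ we have $\Omega=\sum_Ue_j\omega_j$, which is not zero because it is a multiple of a signed sum of distinct powers of two. For the other two parts $\Omega=\sum_Ue_j\omega_j\mp\sum_{E_g}\omega_j$, which is zero only in the listed cases. This proves \eqref{eq:selection}. By Jensen's inequality and $|E_g|\le\min(\nu,\Delta)$,
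\be
c_g=\tfrac14\,\ell_g^{\,1+\delta(|E_g|+1)}\int_0^1\sin^{2(|E_g|+1)}(\pi z)\,dz\;\ge\;16^{-\nu}\,\ell_g^{\,1+\epsilon/2}.
\ee

Finally, define $\lambda_g>0$ by
\be
c_g\,\lambda_g^\nu\,2^{2\epsilon|d|}=\tfrac12\,2^{-|d|}.\label{eq:lambda}
\ee
Since $(1+\epsilon)(1+\epsilon/2)\le1+2\epsilon$, the bound on $c_g$ gives
\be
\lambda_g\le16\Lambda^2\label{eq:lambdabound}
\ee
for every label.

\section{Real weights}\label{sec:weights}

Next consider a site $a$, a term $s$ with port $j=j(a,s)$, and a label $g$ whose word contains the letter $j$ exactly $n\ge1$ times, at positions $i_1<\dots<i_n$. Using the functions \eqref{eq:Y} of this site and label, define for $\tau_s\in[0,1]^n$
\be
v_{a,g,j}(\tau_s)=\prod_{r=1}^n\lambda_g\,2^{\epsilon(d_{i_r-1}+d_{i_r})}\,Y_{i_r}(\tau_{s,r}).\label{eq:v}
\ee
For $y$ in the interval $J_g$ of such a label let
\be
V_{a,j,n}(y;\tau_s)=\phi_j(y)\,v_{a,g,j}(\tau_s)+\overline{\phi_j(y)}\,v_{a,g,j}(\tau_s^*),
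\ee
and let $V_{a,j,n}=0$ for all other $y$. The interaction kernels are
\be
K_{s,n}(y)=n!\int_{[0,1]^n}d\tau_s\prod_{a\in s}V_{a,j(a,s),n}(y_a;\tau_s),\qquad K_{s,0}=1.\label{eq:K}
\ee
They depend only on the $y_a$ with $a\in s$ and contain no quantum operators. They are real, because complex conjugation is undone by the substitution $\tau_s\to\tau_s^*$. For a given $y$, at most one of the $K_{s,n}$ with $n\ge1$ is non-zero.

To bound \eqref{eq:K} we expand the product over sites into at most $2^k$ monomials $\prod_a\phi^\pm_{j(a,s)}(y_a)$. The coefficient of a monomial is $n!$ times a product of $n$ one-dimensional integrals. Each of them is an integral of the type \eqref{eq:cancel} with all $\nu_a\ge n$, multiplied by a factor that is at most $(16\Lambda^2)^k2^{\epsilon d_{\rm tot}}$ by \eqref{eq:lambdabound}. The powers of $2^{\epsilon d_{\rm tot}}$ cancel, so the modulus of the coefficient is at most
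\be
n!\left(\frac{2(16\Lambda^2)^k}{n}\right)^n\le2^{-k}R^n.\label{eq:coefficient}
\ee
As $|\phi_j|\le1$, it follows that
\be
|K_{s,n}(y)|\le R^n.\label{eq:Kbound}
\ee

We now fix $\n$ and compute the moment
\be
\hat M'(\n)=\int d^Ny\;\prod_s\frac{K_{s,n_s}(y)}{n_s!}\;\bigotimes_a\hat\rho_a(y_a).
\ee
If all terms at a site $a$ have $n_s=0$, the integral over $y_a$ gives $\hat I=\hat T_a$. In the remaining variables the integrand is bounded and vanishes outside the boxes $\prod_aJ_{g_a}$. So $\hat M'(\n)$ is an absolutely convergent sum over boxes. On a single box all the functions $V$ are bounded, and we may integrate over $y$ before $\tau$. By \eqref{eq:selection} the integral at site $a$ vanishes unless the word $w$ of $g_a$ matches $\n$. If it matches, then \eqref{eq:selection}, \eqref{eq:lambda} and \eqref{eq:v} give
\be
\tfrac12\,2^{-|d|}\Big[\hat A_{a,w}\prod_iY_i\big(t^w_i(\tau)\big)+\hat A_{a,w}^\dagger\prod_iY_i\big(t^w_i(\tau^*)\big)\Big],
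\ee
where we used $\sum_i(d_{i-1}+d_i)=2|d|$.

Sum this expression over the finitely many matching labels whose depths do not exceed a cutoff. By \eqref{eq:Theta} the sum has norm at most one. As the cutoff is removed it converges for almost every $\tau$ to $\frac12[\hat T_a(\tau)+\hat T_a(\tau^*)^\dagger]$, which equals $\hat T_a(\tau)$ by \eqref{eq:reflection}. Dominated convergence and \eqref{eq:M} then show that $\hat M'(\n)=\hat M(\n)$.

Owing to \eqref{eq:Kbound} the series \eqref{eq:expansion} can be summed under the integral. Therefore, for all $\beta$ and $h_s$,
\be
\exp(\beta\hat H_{\rm q})=\int d^Ny\;\prod_sW_s\;\bigotimes_a\hat\rho_a(y_a),\qquad W_s=1+\sum_{n\ge1}\frac{(\beta h_s)^n}{n!}K_{s,n}(y).\label{eq:real}
\ee
The last sum has at most one non-zero term. So for real $\beta h_s$ with $R|\beta h_s|<1$ we have $|W_s-1|\le R|\beta h_s|$, and $W_s$ is strictly positive.

\section{Classical Hamiltonian}\label{sec:hamiltonian}

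It remains to turn $W_s$ into a Boltzmann factor whose exponent is linear in $\beta h_s$. We use the fact that an exponentially bounded sequence starting with $1$ is the sequence of moments of a probability measure on a large circle in the complex plane. The same idea underlies unitary dilations \cite{Nagy} and positive representations of complex weights \cite{Weingarten,Salcedo}.

Let $\kappa_{s,n}=K_{s,n}/(4R)^n$ and consider the equation
\be
\theta=\vartheta+\sum_{n\ge1}\frac{2\kappa_{s,n}(y)}{n}\sin(n\vartheta).\label{eq:kepler}
\ee
The derivative of the right-hand side lies between $1/2$ and $3/2$, so it is an increasing bijection of $[0,2\pi]$. Call the inverse $\vartheta_s(y,\theta)$ and define
\be
f_s(y,\theta)=4R\,e^{i\vartheta_s(y,\theta)}.
\ee
Then for every $n\ge0$
\be
\int_0^{2\pi}\frac{d\theta}{2\pi}f_s^n=(4R)^n\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{in\vartheta}\Big(1+2\sum_{l\ge1}\kappa_{s,l}\cos(l\vartheta)\Big)=K_{s,n},
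\ee
and hence the average of $\exp(\beta h_sf_s)$ over $\theta$ equals $W_s$.

Give each site one angle $\theta_{a,j}$ per port, and let the term $s$ use the angle of its port at its site of smallest color. Different terms then use different angles. Thus \eqref{eq:real} becomes \eqref{eq:main}, except that the variable at site $a$ is the point $(y_a,\theta_{a,1}/2\pi,\dots,\theta_{a,\Delta}/2\pi)$ of the cube $[0,1]^{\Delta+1}$.

To check continuity, take a function that equals $C_g\phi_j^\pm$ or $C_g\psi$ on $J_g$ and vanishes outside the intervals, where the $C_g$ are numbers or operators of norm at most one. On $J_g$ its derivative is bounded by $C\ell_g^{\,\delta-1}$, with $C$ depending only on $\Delta$, and it vanishes at both ends of $J_g$. It is therefore H\"older continuous on $[0,1]$ with exponent $\delta$ and constant $2C$. By \eqref{eq:rho} and \eqref{eq:coefficient}, the functions $\hat\rho_a$ and $K_{s,n}/R^n$ are uniformly $\delta$-H\"older in each variable. The same is true of $f_s$, because \eqref{eq:kepler} implies
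\be
|\vartheta_s(y,\theta)-\vartheta_s(y',\theta')|\le2|\theta-\theta'|+4\sum_{n\ge1}|\kappa_{s,n}(y)-\kappa_{s,n}(y')|.
\ee

There is a Peano curve from $[0,1]$ onto $[0,1]^{\Delta+1}$ that preserves Lebesgue measure and has H\"older exponent $1/(\Delta+1)$ \cite{Milne}. Compose it with the measure-preserving Lipschitz map $x\mapsto2\,{\rm dist}(x,\mathbb Z)$ from the circle onto $[0,1]$. All the variables of a site then become functions of a single angle $x_a$. This completes the proof of \eqref{eq:main} and of (i)--(iv), with H\"older exponent $\delta/(\Delta+1)$.

Taking the trace we obtain the duality
\be
{\cal Z}_{\rm q}[\beta]={\cal N}\int\Big(\prod_adx_a\,\rho_a(x_a)\Big)\exp\big(\beta H_{\rm c}(x)\big),\qquad H_{\rm c}=\sum_sh_sf_s,\label{eq:Z}
\ee
where $\cal N$ is the dimension of the Hilbert space and $\rho_a=\Tr\hat\rho_a/\Tr\hat I_a$ is a probability density with values in $[1/2,3/2]$. A single-site observable $\hat O_a$ is mapped to the real single-site function
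\be
O_a(x_a)=\frac{\Tr[\hat O_a\hat\rho_a(x_a)]}{\Tr[\hat\rho_a(x_a)]}.\label{eq:O}
\ee
By \eqref{eq:main}, the thermal expectation of any product of observables on different sites equals the expectation of the product of the functions \eqref{eq:O} in the model \eqref{eq:Z}.

When all the $\beta h_s$ are real and $R|\beta h_s|<1$, equation \eqref{eq:real} gives
\be
\frac{\exp(\beta\hat H_{\rm q})}{{\cal Z}_{\rm q}[\beta]}=\int d^Nx\;P(x)\bigotimes_a\frac{\hat\rho_a(x_a)}{\Tr\hat\rho_a(x_a)},\qquad P=\frac{\cal N}{{\cal Z}_{\rm q}[\beta]}\prod_a\rho_a\prod_sW_s.\label{eq:markov}
\ee
Here $P$ is a true probability density. It is the Gibbs measure of the real potentials $\log W_s$, each of which involves only the sites and the coupling of one term. We conclude that the quantum state is obtained by sampling a Markov random field on the original interaction graph, and then preparing each spin in a state that depends only on its own angle.

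\section{Limits of duality}\label{sec:limits}

The interactions in \eqref{eq:main} are complex and rough, and positivity in \eqref{eq:markov} requires a high temperature. None of these three features can be removed in general.

First consider two anti-commuting terms with $\hat P_1^2=\hat P_2^2=\hat I$, for which ${\cal Z}_{\rm q}={\cal N}\cosh\big(\beta\sqrt{h_1^2+h_2^2}\big)$. Suppose that this function is reproduced, for all couplings, by bounded real $f_1$ and $f_2$ and a finite measure of any sign. The normalized joint distribution of $f_1$ and $f_2$ is then a finite measure on the plane with Fourier transform $\cos|p|$. So it is the time derivative of the retarded Green's function in $2+1$ dimensions at unit time. Inside the unit disk this equals $-(2\pi)^{-1}(1-r^2)^{-3/2}$, which is not integrable, and we have a contradiction. This obstruction is known from the Weyl functional calculus \cite{Anderson}, and Ref.~\cite{Damase} contains recent related results.

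The same example corrects a formula of Ref.~\cite{Vanchurin}, where the measure for three anti-commuting generators was identified with the uniform measure on the unit sphere. The duality requires $\langle f_1^2\rangle=1$, while the sphere gives $1/3$. The correct distribution also contains a radial derivative of a delta function \cite{Schwonnek}.

Secondly, the right-hand side of \eqref{eq:markov} is an unentangled state. Such a formula cannot hold at all temperatures, since the Gibbs state of two antiferromagnetically coupled Heisenberg spins approaches the singlet.

Finally, one might hope to make the interactions smooth by using more scalars. Consider a chain of qubits $0,\dots,L+1$ with the terms
\be
\hat P_s=\hat X_s\hat X_{s+1}\ \text{ for even }s,\qquad\hat P_s=\hat Y_s\hat Y_{s+1}\ \text{ for odd }s,\qquad0\le s\le L.\label{eq:chain}
\ee
Allow $D$ scalars $x_a\in[0,1]^D$ per site, any product of complex single-site measures, and any complex functions $f_s(x_s,x_{s+1})$. They may depend on $L$, but not on $\beta$ or on the couplings. Assume that the total variations of the measures and the $C^\alpha$ norms of the $f_s$ are bounded independently of $L$, where $\alpha>0$ may exceed one. Appendix~\ref{sec:appendix} proves that
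\be
\begin{aligned}
\alpha&\le3D/2&&\text{if the partition functions agree for all $L$ and all couplings,}\\
\alpha&\le D/2&&\text{if \eqref{eq:main} holds, with operator-valued measures, for all $L$ and all couplings.}
\end{aligned}\label{eq:nogo}
\ee
Thus no finite number of scalars allows uniformly smooth interactions. With one angle per site the interactions in \eqref{eq:main} cannot even be uniformly Lipschitz.

\section{Discussion}\label{sec:discussion}

We have shown that every quantum spin system has an exact classical dual \eqref{eq:main} with the same interaction graph and temperature, one angle per site and a positive separable measure. The classical Hamiltonian is common to all quantum models with the same supports and couplings. The operator algebra enters only through the single-site densities \eqref{eq:rho}. On a lattice with a periodic family of terms, the ports and colors can be chosen periodic, and so can the dual.

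The order of the operators, which the imaginary time formalism keeps in an extra dimension, is kept here in the fine structure of a single angle. Encoding a history in a real number is easy. What makes the result a local classical model is that the interactions stay bounded and continuous, uniformly in the volume and the temperature. This is due to the cancellation \eqref{eq:cancel}, and \eqref{eq:nogo} shows that some fine structure is necessary.

Ref.~\cite{Vanchurin} also asked how such a duality relates to Bell's theorem \cite{Bell}, and whether locality survives away from equilibrium. At high temperature \eqref{eq:markov} is a local hidden variable model in which the hidden variables also interact locally. At low temperature the response functions \eqref{eq:O} are unchanged, and entanglement appears as the loss of positivity of the Boltzmann weight. Since \eqref{eq:main} holds for imaginary $\beta$, the same $H_{\rm c}$ and the same densities also represent the unitary evolution operator at all times.

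The construction does not solve the sign problem, and its constants are large. In particular, the range $R|\beta h_s|<1$ is much narrower than the range in which Gibbs states are known to be unentangled \cite{Putterman}, and it is uniform in the volume only when $k$ and $\Delta$ are bounded. It remains open whether \eqref{eq:markov} extends to the whole unentangled range, and how closely the H\"older exponent can approach the limit \eqref{eq:nogo}.

\appendix

\section{Smooth interactions}\label{sec:appendix}

Consider the chain \eqref{eq:chain} with $L=2q+2$ and $q$ even. We prove \eqref{eq:nogo} by estimating a determinant of moments from below on the quantum side and from above on the classical side.

Neighboring terms anti-commute and all other pairs commute. The coefficient of $\prod_s(\beta h_s)^{n_s}/n_s!$ in the Gibbs operator is therefore $\hat P_0^{n_0}\cdots\hat P_L^{n_L}$ times the average sign of a random reordering. Take $n_0=2u$, $n_L=2v$ and $n_s=p$ for all other $s$, where $p=1$ or $p=2$, and call the average sign $G_{uv}$.

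For $p=2$ the operator product is the identity, so $G_{uv}$ is determined by the partition function. For $p=1$ it is a tensor product of unitaries that does not depend on $u$ or $v$. In that case we multiply \eqref{eq:main} by its inverse and take the normalized trace. Under the corresponding hypothesis of \eqref{eq:nogo} we obtain in both cases
\be
G_{uv}=\int\prod_ad\mu_a(x_a)\;f_0^{2u}\,f_1^p\cdots f_{L-1}^p\,f_L^{2v},\label{eq:Gc}
\ee
where the $\mu_a$ are complex measures of uniformly bounded total variation.

To compute $G_{uv}$, give every operator an independent uniform parameter in $[0,1]$. The sign is the product of $\sgn(\tau'-\tau)$ over all pairs in which $\tau$ belongs to some term $s$ and $\tau'$ to the term $s+1$.

For $p=1$ put $z_s=2\tau_s-1$ for $0<s<L$. Averaging over the two end terms gives $z_1^{2u}$ and $z_{L-1}^{2v}$. Integrating out each of $\tau_2,\tau_4,\dots,\tau_{L-2}$ leaves the kernel $|z-z'|-1$ between its two neighbors. On even functions this kernel acts as the operator $S_1$ on $L^2[0,1]$ with kernel $\max(z,z')-1$.

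For $p=2$ regard $[0,1]$ as a circle, and let $(1-z_s)/2$ be the distance between the two parameters of an interior term. Then $z_s$ is uniform on $[0,1]$, and the end terms again give $z_1^{2u}$ and $z_{L-1}^{2v}$. Two neighboring pairs contribute $-1$ exactly when they interlace. For given $z$ and $z'$ this has probability $1-\max(z,z')$. The relative rotations of successive pairs are independent, so each step along the chain has the kernel $2\max(z,z')-1$. Let $S_2$ be the square of this operator. In both cases we have found
\be
G_{uv}=\langle z^{2u},S_p^{\,q}\,z^{2v}\rangle_{L^2[0,1]}.
\ee

The kernel of $-S_1$ is $\min(1-z,1-z')$, whose eigenvalues are $\pi^{-2}(j-\frac12)^{-2}$ for $j\ge1$. The kernel $2\max(z,z')-1$ differs from $2S_1$ by an operator of rank one, so its $j$-th singular value is at least the $(j+1)$-th singular value of $2S_1$. Hence $S_p$ has orthonormal eigenfunctions $e_j$ with eigenvalues $|\lambda_j|\ge c\,j^{-2p}$ for some $c>0$.

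Fix an integer $r$. Even polynomials are dense in $L^2[0,1]$, so there are real even polynomials $Q_1,\dots,Q_r$ with $\det\langle Q_i,e_j\rangle_{i,j\le r}\ne0$. Let ${\cal G}_{ij}=\langle Q_i,S_p^{\,q}Q_j\rangle$. As $q$ is even, $S_p^{\,q}$ dominates its part on the first $r$ eigenfunctions, and so
\be
\det{\cal G}\ge c_r\left(c^r(r!)^{-2p}\right)^q,\label{eq:lower}
\ee
with $c_r>0$ independent of $q$.

On the classical side, \eqref{eq:Gc} expresses ${\cal G}_{ij}$ as a chain of $L-1$ kernels $f_s^p(x_s,x_{s+1})$ between the bounded functions $\int Q_i(f_0)\,d\mu_0$ and $\int Q_j(f_L)\,d\mu_{L+1}$. Apply the Cauchy-Binet formula at the sites $1,\dots,L$. Then $\det\cal G$ equals $(r!)^{-L}$ times an integral over $r$ points per site. The integrand is the product of two boundary determinants and of the $L-1$ determinants $\det f_s^p(x_s^i,x_{s+1}^j)$.

We estimate the latter by a classical argument from the theory of integral equations \cite{Hille}. Piecewise Taylor expansion in the first variable approximates $f_s^p$ uniformly, to within $Cj^{-\alpha/D}$, by a kernel of rank at most $j$. (From now on $C$ denotes various constants independent of $j$, $r$ and $L$.) The error in the $r\times r$ matrix has Frobenius norm at most $Crj^{-\alpha/D}$. So the $2j$-th singular value of the matrix is at most $Crj^{-1/2-\alpha/D}$, and the first is at most $Cr$. Multiplying the singular values and using $r^r\le e^rr!$ bounds each determinant by $C^r(r!)^{1/2-\alpha/D}$. It follows that
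\be
|\det{\cal G}|\le C_r\left(C^r(r!)^{-1/2-\alpha/D}\right)^L,\label{eq:upper}
\ee
with $C_r$ independent of $L$.

Take $L$-th roots of \eqref{eq:lower} and \eqref{eq:upper} and let $L\to\infty$. The result is $(r!)^{1/2+\alpha/D-p}\le C^r$ for every $r$, which forces $\alpha\le(p-\frac12)D$. This is \eqref{eq:nogo}.

Polynomial interactions, such as those of Ref.~\cite{Vanchurin}, fail for this chain even if the separable measure is a product of distributions. In that case $f_1^p$ is a kernel of finite rank, so $\det\cal G$ vanishes for large $r$, contrary to \eqref{eq:lower}.

\end{document}
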